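# Continuum many clones on three elements up to minion homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are continuum many clones on a three-element set up to minion homomorphisms. We also prove that the primitive positive constructability poset contains every countable poset and is not a lattice. The last two statements remain true for structures of finite signature and for finite digraphs.

## 1. Introduction

All structures are relational and have finite domains. Signatures may be infinite unless stated otherwise. A *pp-power* of 𝔸 is a structure on a finite power of its domain whose relations are primitive positive (pp) definable in 𝔸. Write 𝔸 ≤ 𝔹 if 𝔸 *pp-constructs* 𝔹, that is, if 𝔹 is homomorphically equivalent to a pp-power of 𝔸.

Barto, Opršal and Pinsker [4] showed that 𝔸 ≤ 𝔹 if and only if there is a *minion homomorphism* Pol(𝔸) → Pol(𝔹). This is an arity-preserving map that commutes with permuting, identifying and adding variables. The resulting poset 𝔓 underlies the algebraic theory of constraint satisfaction. Let 𝔓ₙ be the subposet represented by clones on n elements.

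### Previous results

The poset 𝔓 is known to be an infinite meet-semilattice with infinite antichains and infinite descending chains (see [14, 17]). Three basic questions have remained open.

**Is 𝔓 countable?** Bodirsky and Vucaj [7] determined the countable lattice 𝔓₂. They observed that the Janov–Mučnik continuum of clones on three elements collapses to one point of 𝔓. Bodirsky, Vucaj and Zhuk [8] found continuum many clones on three elements up to *clone* homomorphisms, but proved that these form only countably many classes in 𝔓. The later classifications [2, 14, 18] also give countable posets. Barto and Kapytka [2] note that countability of all of 𝔓 is consistent with what is known. A continuum was known for minions, which need not be closed under composition (Kazda and Moore; see [15]).

**Is 𝔓 a lattice?** This is asked in [7] and again in [14].

**Does 𝔓 have an infinite ascending chain?** This is also asked in [7].

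Bodirsky and Starke [5, Problems 1 and 2] ask the last two questions for finite digraphs. Disjoint unions of directed cycles form a lattice with no infinite ascending chain [6].

### New results

We answer all of these questions. An operation is *conservative* if it always returns one of its arguments.

**Theorem A.** The power set of ℕ, ordered by inclusion, embeds into 𝔓₃, and the clones can be chosen conservative. Hence 𝔓, and every 𝔓ₙ with n ≥ 3, has cardinality 2^ℵ₀.

**Theorem B.** There are a two-element structure and a three-element structure with no least upper bound in 𝔓.

**Theorem C.** The dual of the homomorphism order of finite graphs embeds into the pp-constructability order on five-element structures of finite signature, and into that on finite digraphs. Hence every countable poset embeds into both.

**Theorem D.** Neither the structures of finite signature nor the finite digraphs form a lattice under pp-constructability.

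### The idea

Davey, Nguyen and Pitkethly [10, Lemmas 6.2–6.4], using a criterion from [11], construct infinitely many inequivalent relations on the three-element Kleene algebra. Each relation is the set of morphisms from a crown into a three-element alter ego. A single forbidden map distinguishes it from the earlier relations: every morphism from a smaller crown misses a point, and without that point the forbidden map looks legitimate.

We use the same mechanism. Our relations are sets of maps from a graph into three elements, with one map removed, and the removal can be detected only by covering the whole graph. The argument in [10] concerns quantifier-free definitions. The new step is to express the obstruction by height-one identities, so that it survives arbitrary pp-constructions.

## 2. Preliminaries

A *minor condition* is a finite set of identities with exactly one function symbol on each side. Minion homomorphisms preserve minor conditions, and Theorem A needs no other background. Elsewhere we use the characterisation from [4] above, the fact that a nonempty relation is pp-definable exactly when all polymorphisms preserve it, and the following results.

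* **(K1)** Every structure is equivalent in 𝔓 to its core expanded by all singleton relations. All polymorphisms of this expansion are idempotent [4].
* **(K2)** A clone on a finite set that contains a Mal'cev operation is the polymorphism clone of a structure of finite signature [1].
* **(K3)** Suppose a structure of finite signature has weak near-unanimity (WNU) polymorphisms of all arities at least 3. These are idempotent operations with w(y,x,…,x) = w(x,y,x,…,x) = … = w(x,…,x,y). Then there is a number k such that every unsatisfiable instance of its constraint satisfaction problem admits a homomorphism from an unsatisfiable instance of treewidth at most k [3, 12, 16].
* **(K4)** Every countable poset embeds into the homomorphism order of finite graphs ([19]; see [13, Theorem 1.1]).

### Frames

Let T = {0,1,∗}, partially ordered by ∗ ⊑ 0 and ∗ ⊑ 1. Tuples are ordered coordinatewise.

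A *frame* on a finite set V with |V| ≥ 3 is a set C ⊆ T^V that contains the constant tuple **0**, omits the constant tuple **1**, and contains every other tuple in {1,∗}^V. Its *conflict digraph* has an arc i → j whenever (c_i,c_j) = (0,1) for some c ∈ C.

We use operations whose arguments are indexed by C. For i ∈ V, let r_i(x,y,z) be the C-indexed tuple whose entry at c is x, y or z according as c_i is 0, 1 or ∗. Put

r_i = r_i(0,1,∗),  P_i = {c ∈ C : c_i = 1},  P_I = ⋂_{i∈I} P_i.

The following facts are immediate.

* **(F1)** The tuple r_i(x,y,z) has entry x at the coordinate **0** and entry y throughout P_i.
* **(F2)** P_I ≠ ∅ for every proper subset I of V. In particular, P_i ∩ P_j ≠ ∅ for all i,j.
* **(F3)** If i → j, r_i ⊑ t and r_j ⊑ t′, then (t(c),t′(c)) = (0,1) for some c. In particular, t ≠ t′.

For a loopless digraph G with at least three vertices, define

R_G = {c ∈ T^{V(G)} : c ≠ **1**, and (c_i,c_j) = (0,1) implies i → j}.

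This is a frame with conflict digraph G. We regard graphs as symmetric digraphs.

## 3. Proof of Theorem A

For n ≥ 3, let Γₙ be the undirected cycle of length 2n, the comparability graph of a crown. In this section G and H are graphs of this form. The complement of G is connected, so

**0** is the only member of R_G with no entry ∗.  (1)

Let N₂ = {(0,1),(1,0)}. Using the frame R_H, define the minor condition

Σ_H:  f(r_i(x,y,z)) ≈ v(x,y),  f′(r_i(x,y,z)) ≈ v(y,x)  (i ∈ V(H)).

**Lemma 1.** A clone on T that preserves N₂ and R_H does not satisfy Σ_H.

*Proof.* Suppose it does. Since v preserves N₂, one of v(0,1) and v(1,0) equals 1. Applying f to the list of all members of R_H gives the tuple (f(r_i))_i, which is constantly v(0,1). Applying f′ gives the tuple that is constantly v(1,0). One of these is **1** ∉ R_H. ∎

**Lemma 2.** There are conservative operations f, f′, v on T that satisfy Σ_H, preserve N₂, and preserve R_G for every G ≠ H.

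*Proof.* Say that t ∈ T^{R_H} has *type* (α,β) ∈ {0,1}² if r_i(α,β,∗) ⊑ t for some i. By (F1) and (F2), a tuple has at most one type. Define

* f(t) = β if t has type (α,β);
* f(t) = t(**0**) if t has no type and no entry ∗;
* f(t) = ∗ otherwise.

Put f′(t) = t(**0**) if f(t) ≠ ∗, and f′(t) = ∗ otherwise. Put v(x,y) = y if x,y ∈ {0,1}, and v(x,y) = ∗ otherwise.

These operations are conservative and commute with interchanging 0 and 1, so they preserve N₂. Moreover, f is monotone for ⊑, because types persist upwards and tuples without ∗ are maximal.

*The identities.* Let t = r_i(x,y,z). If x,y ∈ {0,1}, then t has type (x,y), so f(t) = y and f′(t) = x. If x = ∗, then t(**0**) = ∗. If y = ∗, then t has an entry ∗ in every P_j, by (F2). In these last two cases t has no type, and f(t) = f′(t) = ∗. Thus Σ_H holds.

*Preservation of R_G.* Take tuples t_k, for k ∈ V(G), such that every column (t_k(c))_k belongs to R_G. If k and l are not adjacent, then t_k and t_l have a common upper bound. By monotonicity, so do f(t_k) and f(t_l). It remains to exclude the possibility that f(t_k) = 1 for all k.

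In that case no t_k(**0**) is ∗, so t_k(**0**) = 0 for all k, by (1). Hence every t_k has type (0,1). Choose φ(k) ∈ V(H) with r_{φ(k)} ⊑ t_k.

If φ misses a vertex of H, then (F2) gives a column equal to **1**, which is impossible. So φ is surjective. By (F3), if φ(k) and φ(l) are adjacent in H, then k and l are adjacent in G. A right inverse of φ therefore embeds H into G as a subgraph. This is impossible for cycles of different lengths, so f preserves R_G.

The tuple (f′(t_k))_k is obtained from the column at **0** by replacing some entries with ∗, so it also belongs to R_G. Finally, v is obtained from f by identifying variables. ∎

For I ⊆ {3,4,…}, let 𝒞_I be the clone of all conservative operations on T that preserve N₂ and every R_{Γₙ} with n ∉ I.

If I ⊆ J, then 𝒞_I ⊆ 𝒞_J. If n ∈ I∖J, then 𝒞_I satisfies Σ_{Γₙ} by Lemma 2, whereas 𝒞_J does not by Lemma 1. Hence a minion homomorphism 𝒞_I → 𝒞_J exists if and only if I ⊆ J. Up to renaming elements there are only 2^ℵ₀ clones on finite sets, so Theorem A follows. ∎

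## 4. Proof of Theorem B

Let O = {a,b,⊤}, and let N = {(a,b),(b,a),(⊤,⊤)} be the graph of the transposition σ of a and b. Put Q_m = O^m ∖ {(⊤,…,⊤)}, and define

𝕊 = (O; N, Q₁, Q₂, …),  𝕊ₙ = (O; N, Q₁, …, Qₙ).

Let 𝕃 be the structure on 𝔽₂ with the relations x+y+z = 0 and x = 1. It pp-defines every affine relation. We show that 𝕊 and 𝕃 have no least upper bound, using group actions of the kind studied in [17].

Let Ω be the set of nonzero linear functionals on 𝔽₂^r, in a fixed linear order. The group 𝔽₂^r acts on Y_r = Ω × 𝔽₂ by

α·(χ,ε) = (χ, ε+χ(α)).

Let 𝕐_r be the structure on Y_r whose relations are the graphs of these permutations. Let Δ_r be the minor condition

g((x_y)_{y∈Y_r}) ≈ g((x_{α·y})_{y∈Y_r})  (α ∈ 𝔽₂^r).

**Step 1: 𝕊 ≤ 𝕐_r.** Let α act on O^Ω by applying σ in the coordinates χ with χ(α) = 1. Restrict the graphs of these permutations to the tuples other than (⊤,…,⊤). This gives a pp-power of 𝕊.

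Map (χ,0) and (χ,1) to the tuples with a and b, respectively, at χ and ⊤ elsewhere. In the other direction, read off the first coordinate different from ⊤. The all-⊤ tuple occurs in no relation and can be sent anywhere. Both maps are homomorphisms.

**Step 2: 𝕃 ≤ 𝕐_r.** Let the group permute the coordinates of 𝔽₂^{Y_r}, and restrict the graphs to vectors of odd weight. This gives a pp-power of 𝕃.

Map each point of Y_r to its unit vector. Given a vector t of odd weight, take the first χ with t(χ,0) ≠ t(χ,1), and map t to the point (χ,ε) with t(χ,ε) = 1. Vectors of even weight can be sent anywhere. Again both maps are homomorphisms.

**Step 3: 𝕐_r fails Δ_r.** Substituting x_y = y would give a point of Y_r fixed by the whole group. There is no such point.

**Step 4: 𝕊ₙ satisfies Δ_r for r > n.** Let the group permute the coordinates of O^{Y_r}. This action commutes with the coordinatewise action of σ. Put g(t) = ⊤ if α·t = σ(t) for some α. The remaining orbits are paired off by σ. In each pair, put g = a on one orbit and g = b on the other. Then g satisfies Δ_r and preserves N.

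Suppose g(t₁) = … = g(t_m) = ⊤, where m ≤ n, with witnesses α₁,…,α_m. Some χ ∈ Ω vanishes on all the α_j. The coordinate y = (χ,0) is then fixed by every α_j, so t_j(y) = σ(t_j(y)). Thus t_j(y) = ⊤ for all j, and g preserves Q_m.

**Conclusion.** Suppose 𝕁 is a least upper bound of 𝕊 and 𝕃. By (K1), we may assume its polymorphisms are idempotent. The identities m(x,y,y) ≈ m(y,y,x) ≈ m(x,x,x) pass from 𝕃 to 𝕁, so 𝕁 has a Mal'cev polymorphism. By (K2), we may assume 𝕁 has finite signature.

A pp-construction of 𝕁 from 𝕊 then uses only finitely many relations. For some n we obtain 𝕊ₙ ≤ 𝕁 ≤ 𝕐_{n+1}, contradicting Steps 3 and 4. ∎

## 5. Structures of finite signature

Call a loopless digraph *pointed* if it has at least three vertices, at least one of which is isolated. Adding isolated vertices does not change the homomorphism type of a nonempty digraph.

### 5.1 Five-element structures

Let U = {∗,1,a,b,⊤}. Order U so that ∗ is least, 1 ⊑ ⊤, and there are no other strict comparabilities. Define π: U → T by

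π(∗) = ∗,  π(a) = π(b) = 0,  π(1) = π(⊤) = 1.

For pointed G, let 𝔹_G = (U; ⊑, N, E, M, S_G), where N is as in Section 4 and

* E = {(x,y) : (πx,πy) ≠ (0,1)};
* M = {(x,y,z) : πx = πy = πz, and x = y = ⊤ implies z = ⊤};
* S_G = {s ∈ U^{V(G)} : s ≠ (⊤,…,⊤), and (πs_i,πs_j) = (0,1) implies i → j}.

For a frame C on V, define the minor condition

Λ_C:  p(x,x′,y) ≈ p(x′,x,y),  F(r_i(x,y,z)) ≈ p(x,x,y)  (i ∈ V).

**Lemma 3.** If a ternary polymorphism p of 𝔹_H is symmetric in its first two arguments, then p(a,a,⊤) = ⊤. Consequently, 𝔹_H fails Λ_{R_H}.

*Proof.* Symmetry and preservation of N give p(a,b,⊤) = ⊤. Preservation of M gives πp(a,a,⊤) = 1, and preservation of N gives p(a,a,⊤) ∈ O. Hence p(a,a,⊤) = ⊤.

Replacing 0 by a and 1 by ⊤ maps R_H into S_H. An operation F as in Λ_{R_H} would send the list of these tuples to (⊤,…,⊤). ∎

**Lemma 4.** If G and H are pointed and there is a homomorphism κ: H → G, then 𝔹_G ≤ 𝔹_H.

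*Proof.* By chaining M, we can pp-define the relation Mₙ(u₁,…,uₙ,s) which says that all entries have the same image under π, and that s = ⊤ if all the u_j are ⊤.

Let h be isolated in H, and put V_k = κ⁻¹(k) ∪ {h} for k ∈ V(G). No V_k contains an arc. Consider the following constraints, with the variables u_{k,i} and s_k existentially quantified:

* E(x_i,x_j) whenever i → j is not an arc of H;
* x_i ⊑ u_{k,i} for every k and every i ∈ V_k;
* M_{|V_k|}((u_{k,i})_{i∈V_k}, s_k) for every k;
* S_G((s_k)_k).

If all the x_i are ⊤, then all the s_k must be ⊤. So every solution x belongs to S_H.

Conversely, let x ∈ S_H. The values πx_i with i ∈ V_k have a join in T. Choose e_k ≠ ⊤ such that πe_k is this join. Put u_{k,i} = x_i if x_i ≠ ∗, and u_{k,i} = e_k otherwise. Put s_k = ⊤ if x_i = ⊤ throughout V_k, and s_k = e_k otherwise.

Not all the s_k are ⊤. If (πs_k,πs_l) = (0,1), then H has an arc from V_k to V_l. Neither end is h, so k → l in G. Thus the constraints pp-define S_H. ∎

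### 5.2 Auxiliary structures

The next construction gives the converse of Lemma 4 and is used again for Theorem D.

Fix a nonempty loopless digraph D and a set W ⊆ V(D). A *good colouring* of a digraph is a homomorphism κ to D such that κ⁻¹(W) induces a subgraph with no directed cycle. Let

T_D = {t ∈ T^{V(D)} : (t_k,t_l) = (0,1) implies k → l}.

Form U_D from T_D by replacing **0** with two elements a,b and adding an element ⊤. Define π: U_D → T_D by πa = πb = **0**, π⊤ = **1**, and πs = s otherwise. Write s[k] for (πs)_k. For a tuple **s**, define **s**[k] entrywise.

Put s ⊑ s′ if s = s′, or πs is strictly below πs′, or (s,s′) = (**1**,⊤). This is a partial order with a least element, and the elements of O = {a,b,⊤} are maximal. We identify U with the set of those s for which πs is constant.

The structure 𝔸(D,W) has domain U_D and the following relations.

1. The order ⊑, the relation N, and the unary relation U_D∖{⊤}.
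2. For all k,l ∈ V(D), the binary relations s[k] ⊑ s′[l] and (s[k],s′[l]) ≠ (0,1).
3. Ternary *gates* with inputs s,s′ and output s″. Every gate requires that s = s′ = ⊤ implies s″ = ⊤. In addition:
   * Merge requires πs ⊑ πs″, πs′ ⊑ πs″, and (s′[k],s[l]) ≠ (0,1) for all k,l ∈ W;
   * In_k, for k ∈ V(D), requires s,s′ ∈ U, s[k] ⊑ s″[k], and πs′ ⊑ πs″.

The additional requirements are conjunctions of relations from item 2. Each gate has the following property.

**(G)** If both inputs are in O, then either all three entries are ⊤ or all three lie in {a,b}.

**Lemma 5.** If a pointed digraph H has a good colouring κ, then 𝔸(D,W) ≤ 𝔹_H.

*Proof.* The set U and the relations ⊑, N, E, M on it are pp-definable. For M, restrict Merge to triples from U with equal images under π. It suffices to pp-define S_H, since restriction to U is then a minion homomorphism.

Number the vertices 1,…,m so that all arcs within κ⁻¹(W) go forwards, and let h be an isolated vertex. Require x_i ∈ U for all i, and E(x_i,x_j) for all non-arcs. With the s_i and u_i existentially quantified, also require

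In_{κ(i)}(x_i,x_h,s_i) for all i,  u₁ = s₁,  Merge(u_{i−1},s_i,u_i) for i > 1,  u_m ≠ ⊤.

These constraints exclude x = (⊤,…,⊤), so all solutions lie in S_H.

Conversely, let x ∈ S_H. Say that s_i is *fed* by i and h, and that u_i is fed by 1,…,i and h. Give each auxiliary variable, in position k, the join of πx_h and of the values πx_j for the vertices j of colour k that feed it. These joins exist because colour classes contain no arcs and h is isolated. Let the variable be ⊤ if x_j = ⊤ for all j feeding it. Otherwise choose an element other than ⊤ with the specified image under π.

Any pair (0,1) in positions k,l of these variables comes from an arc between feeding vertices of colours k,l. Hence all values lie in U_D. The condition in Merge involving W holds because there are no backward arcs within κ⁻¹(W). The remaining constraints hold by construction. ∎

**Lemma 6.** The structure 𝔸(D,W) has WNU polymorphisms of all arities at least 3. It also has a ternary polymorphism p, symmetric in its first two arguments, with the following property. For every frame C whose conflict digraph has no good colouring, there is a polymorphism F such that p and F satisfy Λ_C.

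*Proof.* We specify each operation by three rules. An operation on T, applied in every position k, determines the image of the result under π. A second rule chooses between a and b when that image is **0**. A *top condition* says when the result is ⊤ rather than **1**, if that image is **1**.

*The operation w_m, for m ≥ 3.* On T, return ∗ if some argument is ∗, and the Boolean OR otherwise. Choose between a and b by majority, breaking ties by the first argument. The top condition is that all arguments lie in O. This is a WNU operation.

*The operation p(x,x′,y).* On T, return ∗ if ∗ ∈ {x,x′}. Otherwise return 1 if 1 ∈ {x,x′}, and return y if x = x′ = 0. Choose between a and b by majority. The top condition is that x,x′ ∈ O and ⊤ ∈ {x,x′,y}.

*The operation F(**s**), for **s** ∈ U_D^C.* On t ∈ T^C, return t(**0**) if t(**0**) ≠ 0. If t(**0**) = 0, return

* 1 if t is constantly 1 on some P_i;
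* 0 if t has an entry 0 in every P_i;
* ∗ otherwise.

Choose between a and b by taking **s**(**0**). The top condition is that at least one of the following holds:

* **(A)** **s**(**0**) = ⊤.
* **(B)** All entries of **s** lie in O.
* **(C)** **s**(**0**) ∈ {a,b}, and some nonempty I ⊆ V induces a subgraph of the conflict digraph with a good colouring κ such that r_i ⊑ **s**[κ(i)] for all i ∈ I, and **s** is constantly ⊤ on P_I.

**Relations in items 1 and 2.** All three operations on T are monotone for ⊑. If one of them sends t to 0 and t′ to 1, then (t,t′) equals (0,1) in some coordinate. For w_m and p, this is because t is constantly 0 and t′ contains a 1. For F, use the coordinate **0**, or a set P_i on which t′ is constantly 1. Hence the operations are well defined on U_D and preserve the relations in item 2.

The choices between a and b depend only on arguments in {a,b}, which are maximal. The top conditions persist upwards. So ⊑ is preserved.

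Each operation maps tuples over O into O and commutes there with σ, so N is preserved.

Each operation returns ⊤ only if some argument is ⊤. In case (C), this follows from (F2), since the hypothesis on C gives I ≠ V. So U_D∖{⊤} is preserved.

**Gates.** Suppose **s**,**s**′,**s**″ satisfy a gate coordinatewise, and the operation sends both inputs to ⊤. Its value on **s**″ has image **1** under π, by monotonicity. We must check the top condition for **s**″.

For w_m, this follows from (G). For p, apply (G) to the first two coordinates. Either **s**″ has ⊤ in one of them, or both inputs have ⊤ in the third coordinate, and then so does **s**″.

For F, apply (G) at the coordinate **0**. Either **s**″ satisfies (A), or all three entries at **0** lie in {a,b}. Assume the latter. If both inputs satisfy (B), so does **s**″, by (G).

Otherwise, take witnesses (I,κ) and (I′,κ′) of (C) for **s** and **s**′, using the empty set for an input that satisfies (B). On P_{I∪I′}, both inputs lie in O and at least one is ⊤. Hence **s**″ is ⊤ there. It remains to colour I ∪ I′.

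For In_k, we have r_i ⊑ **s**″[k] for every i ∈ I ∪ I′. By (F3), this set contains no arcs, and the constant colouring k works.

For Merge, use κ on I and κ′ on I′∖I, and call the result κ″. Then r_i ⊑ **s**″[κ″(i)] for every i ∈ I ∪ I′. By (F3) and the definition of T_D, the map κ″ is a homomorphism to D. Among vertices with colours in W, there is no arc from I′∖I to I, by (F3) and the condition in Merge involving W. So κ″ is good.

**The identities.** Clearly p is symmetric in its first two arguments. On T, (F1) and (F2) show that F(r_i(x,y,z)) equals x when x ≠ 0, and y when x = 0. This agrees with p(x,x,y).

Now let x,y,z ∈ U_D and **s** = r_i(x,y,z). Then F(**s**) and p(x,x,y) have the same image under π. If that image is **0**, both equal x. If it is **1**, we must show that the top condition for F holds exactly when

x = ⊤, or x ∈ {a,b} and y = ⊤.  (2)

Condition (2) implies (A), or (C) with I = {i}. Conversely, each of (A) and (B) implies (2).

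Suppose (C) holds. Then x ∈ {a,b}, so πy = **1**, and r_i ⊑ **s**[k] for every k. By (F3), there are no arcs between i and I. Thus I ∪ {i} has a good colouring, and so is a proper subset of V. Choose c ∈ P_{I∪{i}}. Then y = **s**(c) = ⊤, as required. ∎

**Proposition 7.** For pointed G and H, we have 𝔹_G ≤ 𝔹_H if and only if there is a homomorphism H → G.

*Proof.* One direction is Lemma 4. If there is no homomorphism H → G, then 𝔸(G,∅) satisfies Λ_{R_H} by Lemma 6. By Lemma 5, so does 𝔹_G. By Lemma 3, 𝔹_H does not. ∎

## 6. Digraphs and the proof of Theorem C

Encoding relations by oriented paths with zigzags goes back to [12]; see also [9]. In the presence of an order, the encoding can be made to preserve the pp-constructability type exactly.

**Proposition 8.** Let 𝔸 have finite signature and nonempty relations, one of which is a partial order ⊑ with a least element ⊥. Then 𝔸 is equivalent in 𝔓 to a finite digraph.

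*Proof.* Let R ⊆ A^k be the product of the relations of 𝔸. The structures 𝔸 and (A;R) pp-define each other.

Put m = 6k+2 and X = A^k × A^k × A. We define binary relations L₀,…,L_{m−1} between elements (u,w,e) and (u′,w′,e′) of X.

* L₀ requires u = u′ ∈ R.
* Divide L₁,…,L_{6k} into 2k consecutive blocks of three. There is one block for each pair of coordinate symbols (λ,μ) of the form (u_i,w_i) or (w_i,u_i), and we say that this block has *index* i. All three relations require u = u′ and w = w′. In addition, the first requires e′ = λ, the second e ⊑ e′, and the third e = μ.
* L_{m−1} requires w₁ = … = w_k = e′.

Let 𝔻 have vertices (x⁰,…,x^m) ∈ X^{m+1}, with an arc x → y if (x^ℓ,y^{ℓ+1}) ∈ L_ℓ for all ℓ < m. This is a pp-power of 𝔸, so 𝔸 ≤ 𝔻.

For the converse, form an oriented tree Q from k paths with a common initial vertex and with terminal vertices q₁,…,q_k. Write + for a forward arc and − for a backward arc. Path i begins with +. For each block in turn, it continues with +++ if the block has index i, and with ++−++ otherwise. It ends with +.

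Give the initial vertex height 0, and let height increase by one along every arc. Each q_i has height m. A *labelling* is a map Q → X that sends each arc starting at height ℓ into L_ℓ.

Suppose a labelling gives q_i the e-component a_i. All interior vertices of path i carry the tuple u ∈ R of the initial vertex, and carry w = (a_i,…,a_i). The two blocks of index i give u_i ⊑ a_i ⊑ u_i. Hence (a₁,…,a_k) ∈ R.

Conversely, every (a₁,…,a_k) ∈ R has a labelling that sends q_i to (⊥,…,⊥,a_i). Use u = (a₁,…,a_k) at all nonterminal vertices and w = (a_i,…,a_i) inside path i. In a +++ block, give both inner vertices e = a_i. In a ++−++ block, give the four inner vertices the e-values λ,λ,⊥,μ.

Now let R′ be the set of tuples (g(q₁),…,g(q_k)) for homomorphisms g: Q → 𝔻. It is pp-definable in 𝔻. For each such g, the map q ↦ g(q)^{height(q)} is a labelling. Therefore taking the e-component of x^m is a homomorphism (V(𝔻);R′) → (A;R).

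For a homomorphism in the other direction, fix u° ∈ R. There are c⁰,…,c^{m−1} ∈ X with (c^ℓ,c^{ℓ+1}) ∈ L_ℓ for ℓ ≤ m−2: take u = w = u°, and take e = u°_i inside blocks of index i. The element d = (⊥,…,⊥) satisfies (d,d) ∈ L_ℓ for all ℓ ≥ 1. Consequently every labelling τ gives a homomorphism Q → 𝔻, namely

q ↦ (c⁰,…,c^{h−1},τ(q),d,…,d),  where h = height(q).

It follows that a ↦ (c⁰,…,c^{m−1},(⊥,…,⊥,a)) is a homomorphism (A;R) → (V(𝔻);R′). Thus 𝔻 ≤ 𝔸. ∎

Proposition 8 applies to every 𝔹_G. Together with Proposition 7 and (K4), this proves Theorem C. ∎

For example, the odd cycles of lengths 3,5,7,…, each with an isolated vertex added, give an infinite strictly ascending chain.

## 7. Proof of Theorem D

Let D have vertices 1,2,3 and arcs 1 ⇄ 2, 2 ⇄ 3 and 1 → 3. Put

𝔸₁ = 𝔸(D,{1,2}),  𝔸₂ = 𝔸(D,{2,3}).

For n ≥ 2, define a pointed digraph Gₙ as follows. List the grid Y = {1,…,n}² row by row, and insert a new vertex between every two consecutive entries. Call the set of new vertices X. Join each vertex of X to each vertex of Y by an arc directed from the earlier to the later one. Repeat this with the column-by-column list, obtaining another new set Z. Finally, add all arcs from X to Z and one isolated vertex.

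Colouring X,Y,Z by 1,2,3 is good for both 𝔸₁ and 𝔸₂. By Lemma 5, every 𝔹_{Gₙ} is an upper bound of the two structures.

This colouring is the only homomorphism from X ∪ Y ∪ Z to D. Indeed, the underlying graph is complete tripartite, so the parts are monochromatic with distinct colours. Arcs run both ways between Y and each other part, so Y has colour 2. The arcs from X to Z determine the rest.

Proposition 8 applies to 𝔸₁, 𝔸₂ and every 𝔹_{Gₙ}. Both parts of Theorem D therefore follow from the next statement.

**Proposition 9.** No structure 𝕁 of finite signature satisfies 𝔸₁ ≤ 𝕁, 𝔸₂ ≤ 𝕁, and 𝕁 ≤ 𝔹_{Gₙ} for all n.

*Proof.* Suppose such a structure exists, with domain J. By (K1), assume that 𝒥 = Pol(𝕁) is idempotent. By Lemma 6, 𝒥 contains WNU operations of all arities at least 3.

**Step 1: a common binary operation.** Let p₁,p₂ ∈ 𝒥 be the images of the operations p of Lemma 6 under minion homomorphisms from Pol(𝔸₁) and Pol(𝔸₂). Obtain p(x,x′,y) by iterating the map

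y ↦ p₁(x,x′,p₂(x,x′,y))

exactly |J|! times. Then p is symmetric in x,x′, and v(x,y) = p(x,x,y) satisfies v(x,v(x,y)) = v(x,y). We claim:

**(†)** If the conflict digraph of a frame C lacks a good colouring for at least one of 𝔸₁, 𝔸₂, then some F ∈ 𝒥 satisfies F(r_i(x,y,z)) = v(x,y) for all i.

To see this, call a binary operation u *realised* if some F ∈ 𝒥 satisfies these identities with u in place of v. By Lemma 6, one of p₁(x,x,y) and p₂(x,x,y) is realised. If F realises u, and u′ ∈ 𝒥 is binary, then

t ↦ u′(t(**0**),F(t))  and  t ↦ F((u′(t(**0**),t(c)))_{c∈C})

realise u′(x,u(x,y)) and u(x,u′(x,y)), respectively. Hence v is realised.

**Step 2: an unsatisfiable instance.** We use the standard free-algebra construction. Let Φ ⊆ J^d, where d = |J|³, be the set of ternary operations in 𝒥, with projections **x**,**y**,**z**. For a relation R on T, let ⟨R⟩ be the relation on Φ generated under 𝒥 by R, after replacing 0,1,∗ with **x**,**y**,**z**. Define

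θ(0) = **x**,  θ(1) = v(**x**,**y**),  θ(∗) = **z**,

Π_e = {u ∈ Φ : (θ(e),u) ∈ ⟨⊑⟩}  for e ∈ T.

By idempotence, the sets Π_e are invariant under 𝒥, and Π_∗ = Φ. Also θ(e) ∈ Π_e, since ⟨⊑⟩ is reflexive. None of this depends on n.

Write G = Gₙ, and take a minion homomorphism ξ: 𝒥 → Pol(𝔹_G). The map u ↦ ξ(u)(a,⊤,∗) sends ⟨R_G⟩ into S_G and ⟨⊑⟩ into ⊑. By Lemma 3, it sends θ(1) to ⊤, and hence sends all of Π₁ to ⊤. Therefore

⟨R_G⟩ ∩ Π₁^{V(G)} = ∅.  (3)

On the other hand,

θ(c) ∈ ⟨R_G⟩ for every c ∈ R_G.  (4)

Indeed, let c′ ∈ R_G be obtained from c by replacing 1 with 0, and apply v to the generators corresponding to c′ and c.

Regard a pp-definition of ⟨R_G⟩ over 𝕁 as an instance, with a block of d variables for each vertex of G. Add the constraint Π₁ on every block. By (3), this instance is unsatisfiable. Apply (K3) to 𝕁 expanded by equality and Π₁. We obtain an unsatisfiable instance 𝓘 that maps homomorphically to it and has treewidth at most k, where k is independent of n.

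Weaken Π₁-constraints of 𝓘 to Π_∗, one at a time, for as long as the instance remains unsatisfiable. Call the remaining Π₁-constraints *pins*. The homomorphism labels each pin by a vertex of G.

**Step 3: a frame on the pins.** Let C consist of the T-valued tuples c, indexed by the pins, such that 𝓘 becomes satisfiable when each pin j is replaced by Π_{c_j}. This set is closed under replacing entries with ∗. By (4), it contains the pullback of every member of R_G along the labelling.

By construction, C omits **1** and contains every other tuple over {1,∗}. Every vertex of G labels a pin, since otherwise **1** would be the pullback of a tuple with a single ∗. Thus C is a frame.

Choose one pin with each label, and identify these pins with the vertices of G. For every arc i → j of G, the tuple with 0 at i, 1 at j and ∗ elsewhere belongs to C. So the conflict digraph of C contains G.

There is no F as in (†) for this frame. Otherwise, choose a solution witnessing each c ∈ C and apply F to these solutions. All constraints other than the pins remain satisfied. At pin j, the resulting block u satisfies

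(F(r_j(θ(0),θ(1),θ(∗))), u) ∈ ⟨⊑⟩.

The first entry equals v(**x**,v(**x**,**y**)) = θ(1). Hence u ∈ Π₁, and we have satisfied 𝓘, a contradiction.

By (†), the conflict digraph of C has a good colouring for each of 𝔸₁ and 𝔸₂. Both colourings send X,Y,Z to 1,2,3. Therefore

X ∪ Y and Y ∪ Z induce acyclic subgraphs of the conflict digraph of C.  (5)

**Step 4: gluing two solutions.** Split the constraints of 𝓘 into two sides that share at most k+1 variables, so that each side contains at least a third of the n² pins in Y. To do this, take a tree decomposition of maximum degree three in which each constraint has its own leaf, and cut an edge that splits the leaves belonging to Y in this proportion.

At least n/3 rows or at least n/3 columns of Y meet both sides. Indeed, if some row lies entirely on one side, then every column meeting the other side meets both. Assume the statement holds for rows. The argument for columns is identical, with Z in place of X.

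Within the stretch of the list of X ∪ Y belonging to each such row, choose consecutive entries i < j on different sides. Then i → j in G. Fix a solution witnessing the tuple with 0 at i, 1 at j and ∗ elsewhere.

Take n > 12|J|^{k+1}. By the pigeonhole principle, there are two chosen pairs i < j < i′ < j′ such that

* i and i′ are on the same side;
* i and i′ are both in X or both in Y;
* the two solutions agree on the variables shared by the sides.

Use the solution for (i′,j′) on the side containing i′, and the solution for (i,j) on the side containing j. The resulting assignment witnesses the tuple with 0 at i′, 1 at j and ∗ elsewhere. So i′ → j is an arc of the conflict digraph.

But j → i′ is already an arc of G, because j precedes i′, and one lies in X and the other in Y. This directed cycle contradicts (5). ∎
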